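\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\hX}{\widehat{\boldsymbol{X}}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\hS}{\widehat{\boldsymbol{\Sigma}}}
\newcommand{\bbe}{\boldsymbol{\beta}}
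\newcommand{\hbe}{\widehat{\boldsymbol{\beta}}}
\newcommand{\mbe}{\boldsymbol{\beta}_{\mathrm{mis}}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\teps}{\widetilde{\boldsymbol{\epsilon}}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of the Error Bound for the Imputed LASSO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekher, El Alaoui and Montanari bounded the error of the LASSO when missing covariates are replaced by their conditional means. We give a short proof of their main theorem, with the same dependence on every parameter and with explicit constants.

The usual arguments first control the sample covariance uniformly over all sparse vectors. We show that this stage can be omitted: it suffices to check the integer vectors of one fixed $\ell_1$ norm, and there are few enough of them for a plain union bound. The proof then consists of one deterministic proposition and one scalar Chernoff bound, applied twice. It needs no covering argument and no empirical process theory.
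\end{abstract}

\section{Introduction}

Consider the linear model $\by=\bX\bbe_0+\beps$, with $\bX\in\R^{n\times p}$ and an $s$-sparse vector $\bbe_0$. The statistician sees $\by$ and a copy $\bZ$ of $\bX$ in which some entries are replaced by the symbol $\star$. Two mechanisms are of interest.
\begin{enumerate}
\item \textbf{MCAR($\alpha$).} Each entry is kept with probability $\alpha$, independently of the other entries and of $(\bX,\beps)$.
\item \textbf{MNAR.} The set of erased entries in a row has an arbitrary law, and may depend on that row.
\end{enumerate}
Chandrasekher, El Alaoui and Montanari \cite{CEM20} form the matrix $\hX=\E\{\bX\mid\bZ\}$ and solve
\begin{equation}\label{eq:lasso}
\hbe\in\argmin_{\bbe\in\R^p}\Big\{\frac1{2n}\norm{\by-\hX\bbe}_2^2+\lambda\norm{\bbe}_1\Big\}.
\end{equation}
This is an ordinary LASSO for the model
\begin{equation}\label{eq:model}
\by=\hX\bbe_0+\teps,\qquad \teps=\beps+(\bX-\hX)\bbe_0 .
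\end{equation}
Their main theorem gives an error of order $\sqrt{s\log p/n}$, in which the imputation contributes with a factor $\sqrt{1-\alpha}$. The heaviest part of the proof is a lower bound on the restricted eigenvalue of $\hX$. This is a statement about a quadratic form on infinitely many vectors.

\paragraph{An example: two coordinates at a time.}
Let $\bQ$ be a symmetric matrix with diagonal entries at most $d$, and suppose that $\bv^\top\bQ\bv\ge0$ for the vectors $\bv=\be_a\pm\be_b$. Then every entry of $\bQ$ is at most $d$ in absolute value, so $\bw^\top\bQ\bw\ge-d\norm{\bw}_1^2$ for all $\bw$. Finitely many tests have given a bound on the whole space. This familiar entrywise argument is too weak here, because it requires $n\gtrsim s^2\log p$.

Now test the sums of $m$ signed coordinate vectors. A two-line computation improves the conclusion to
\[
\bw^\top\bQ\bw\ge-\frac{d}{m-1}\norm{\bw}_1^2 ,
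\]
and there are at most $(2p)^m$ tests. With $m$ proportional to $s$, a union bound gives the required sample size, of order $s\log p$. Our proof is built on this observation and has two parts.

\medskip
\textbf{A finite criterion for the LASSO.} The error bound follows from finitely many scalar inequalities. Checking them replaces the net on each sparse sphere, the passage from the net to the sphere, and the convex hull argument that leads from sparse vectors to the cone.

\medskip
\textbf{One tail bound for all the inequalities.} Each inequality concerns an average of products of two sub-Gaussian variables. We allow their scales to be random. The factor $\sqrt{1-\alpha}$ then comes from a second moment, and the Herbst-type calculation of \cite{CEM20} is not needed.

\medskip
The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:related} compares the argument with earlier ones and fixes notation.
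\item Section~\ref{sec:results} states the theorem and two companion bounds, which are derived in Appendix~\ref{app:main}.
\item Appendices~\ref{app:lasso} and~\ref{app:tail} prove the criterion and the tail bound. None of the proofs relies on a cited result.
\end{itemize}

\section{Related literature}\label{sec:related}

Sparse regression with missing covariates has also been treated by correcting the Gram matrix, as in Loh and Wainwright \cite{LW12}, and by modified Dantzig selectors, as in Wang et al.\ \cite{WWBS19} and Risebrow and Berrett \cite{RB26}. The last two papers include minimax lower bounds. The theorem proved here is due to \cite{CEM20}. From that paper we keep the decomposition~\eqref{eq:model} and the use of Jensen's inequality after conditioning on the missing set. Our first inequality for the LASSO is the standard one \cite{BRT09}, and our tail bound is a form of Bernstein's inequality \cite[Chapter~2]{Ver18}.

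For restricted eigenvalues, \cite{CEM20} follows the net and convex hull argument of \cite{LW12}. Rudelson and Zhou \cite{RZ13} use Maurey's empirical method \cite{Pis81} to reduce the problem to low-dimensional subspaces. The closest arguments to ours are the transfer principle of Oliveira \cite[Section~5]{Oli13} and its version in Lecu\'e and Mendelson \cite[Lemma~2.7]{LM17}. The sampling identity in~\eqref{eq:sample} below is the one they use. Their lemmas assume a lower bound on \emph{all} $m$-sparse vectors, and a separate uniform estimate supplies it: a PAC-Bayesian bound in \cite{Oli13}, and a VC bound in \cite{LM17}. Those estimates also cover heavy tails. For sub-Gaussian rows one could use a net instead. Our point is that the identity evaluates the quadratic form only at integer points, so no uniform estimate of any kind is needed.

Reduction to a grid by sampling is well known in other settings. It gives approximation bounds for quadratic minimization over the simplex \cite{BdK02,Nes03,dKLS15}, and description-length risk bounds for $\ell_1$ penalties \cite{BL08,KT16}. We have not seen it used to remove the uniform estimate from a restricted eigenvalue bound.

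\paragraph{Notation and basic notions.}
We write $\bX_i$ for row $i$ of $\bX$, $\be_a$ for the $a$-th coordinate vector, and
\[
\hS=\frac1n\hX^\top\hX,\qquad \bS=\E\hS,\qquad \kappa=\lambda_{\min}(\bS).
\]
Thus $\bS$ is the matrix called $\Sigma_{\hX}$ in \cite{CEM20}. A random variable $U$ is $K^2$-sub-Gaussian if $\E e^{\theta U}\le e^{K^2\theta^2/2}$ for all real $\theta$. A random vector is $K^2$-sub-Gaussian if its inner product with each unit vector is. Such a variable has mean zero and variance at most $K^2$. By H\"older's inequality, the sum of a $K^2$-sub-Gaussian and an $L^2$-sub-Gaussian variable is $(K+L)^2$-sub-Gaussian, whatever their dependence. To exclude trivial cases, $s\ge1$ and $p\ge2$.

\section{Error bounds under conditional mean imputation}\label{sec:results}

The triples $(\bX_i,\bZ_i,\epsilon_i)$ are i.i.d. The noise $\epsilon_i$ is $\sigma^2$-sub-Gaussian and uncorrelated with $\hX_i$; for example, it may be independent of $(\bX,\bZ)$. The other assumptions are those of \cite{CEM20}.
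\begin{itemize}
\item[\textbf{A1.}] Each row $\bX_i$ is $\sigma_X^2$-sub-Gaussian.
\item[\textbf{A2.}] $\bbe_0$ has $s$ nonzero entries, and $\norm{\bbe_0}_2\le R$.
\item[\textbf{A3.}] $\kappa>0$.
\item[\textbf{A4.}] $n\ge c_0\max(\sigma_X^4/\kappa^2,\ \sigma_X^2/\kappa)\,s\log p$.
\end{itemize}
As in the original proof, $c_0$ is a sufficiently large absolute constant. The value $c_0=35000$ will do.

\begin{theorem}[{\cite[Theorem~1]{CEM20}}]\label{thm:main}
Suppose that \textbf{A1--A4} hold, that the mechanism is MCAR($\alpha$) with $\alpha<1$, and that $\sqrt{\log p/n}\le c_1\sqrt{1-\alpha}$ for some $c_1>0$. Take any $c_4\ge32\max(1,2c_1)$ and set
\[
\lambda=c_4\big(\sigma_X\sigma+\sigma_X^2\sqrt{1-\alpha}\,R\big)\sqrt{\frac{\log p}{n}} .
\]
With probability at least $1-4/p$, every solution of~\eqref{eq:lasso} obeys
\[
\norm{\hbe-\bbe_0}_2\le\frac{8\lambda\sqrt s}{\kappa}
=8c_4\,\frac{\sigma_X\sigma+\sigma_X^2\sqrt{1-\alpha}\,R}{\kappa}\sqrt{\frac{s\log p}{n}} .
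\]
\end{theorem}

Any power of $p$ can be had in the failure probability by enlarging $c_0$ and $c_4$; see Remark~\ref{rem:prob}. The same proof gives the two companion results of \cite{CEM20}, which are Corollary~3.1 and Theorem~3 there.

\begin{corollary}\label{cor:two}
Under \textbf{A1--A4}, the bound $\norm{\hbe-\bbe_0}_2\le8\lambda\sqrt s/\kappa$ also holds with probability at least $1-4/p$ in each of the following cases.
\begin{enumerate}
\item[(i)] The entries of $\bX$ are i.i.d.\ standard Gaussian, the mechanism is MCAR($\alpha$), $\sqrt{\log p/n}\le c_1\sqrt{\alpha(1-\alpha)}$, and
\[
\lambda=c_4\sqrt\alpha\,\big(\sigma+\sqrt{1-\alpha}\,R\big)\sqrt{\log p/n},\qquad c_4\ge32\max(1,2c_1).
\]
Here $\sigma_X=1$ and $\kappa=\alpha$.
\item[(ii)] The mechanism is MNAR, and $\lambda=c_4(\sigma_X\sigma+\sigma_X^2R)\sqrt{\log p/n}$ with $c_4\ge32$.
\end{enumerate}
\end{corollary}

\section{Conclusion}

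The error bound for the imputed LASSO reduces to $p$ inequalities for the noise and at most $(2p)^{32s+1}$ inequalities for the design. One Chernoff bound verifies all of them. The reduction does not involve missing data, so it applies equally to the ordinary LASSO with sub-Gaussian rows. We have not revisited the results of \cite{CEM20} on the square-root LASSO or on estimated conditional means.

\appendix

\section{Proofs of the error bounds}\label{app:main}

We state the two ingredients and then combine them. Set
\[
m=32s+1,\qquad \cV=\{\bv\in\mathbb{Z}^p:\norm{\bv}_1=m\}.
\]
Each element of $\cV$ is a sum of $m$ signed coordinate vectors, so $|\cV|\le(2p)^m\le p^{66s}$.

\begin{proposition}[Finite criterion]\label{prop:finite}
Let $\lambda>0$, and suppose that
\begin{align}
\norm{\hX^\top\teps/n}_\infty&\le\lambda/2,\label{eq:a}\\
|\bv^\top(\hS-\bS)\bv|&\le\tfrac{\kappa}{4}\norm{\bv}_2^2\qquad\text{for all }\bv\in\cV.\label{eq:b}
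\end{align}
Then every solution of~\eqref{eq:lasso} obeys $\norm{\hbe-\bbe_0}_2\le8\lambda\sqrt s/\kappa$.
\end{proposition}

\begin{lemma}[Products with random scales]\label{lem:tail}
Suppose that, conditionally on a $\sigma$-field $\cF$, $U$ is $K^2$-sub-Gaussian and $V$ is $L^2$-sub-Gaussian, where $K,L\ge0$ are $\cF$-measurable. Let $h,\nu,\delta>0$ be constants such that
\[
KL\le h,\qquad \E K^2L^2\le\nu^2,\qquad 2h\delta\le\nu .
\]
Then i.i.d.\ copies $(U_i,V_i)$ of $(U,V)$ satisfy
\[
\pr\Big\{\Big|\frac1n\sum_{i=1}^nU_iV_i-\E UV\Big|>8\nu\delta\Big\}\le2e^{-2n\delta^2}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:finite}, it is enough to show that~\eqref{eq:a} and~\eqref{eq:b} each fail with probability at most $2/p$.

\medskip\noindent\textbf{Step 1: A single row.}
The rows are independent, so $\hX_i=\E\{\bX_i\mid\bZ_i\}$. Let $\cF$ be generated by the set of missing coordinates in row $i$. This set is a function of $\bZ_i$ and is independent of $(\bX_i,\epsilon_i)$. Jensen's inequality therefore gives, for all $\bu\in\R^p$,
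\[
\E\{e^{\inp{\bu}{\hX_i}}\mid\cF\}\le\E\{e^{\inp{\bu}{\bX_i}}\mid\cF\}\le e^{\sigma_X^2\norm{\bu}_2^2/2}.
\]
So $\hX_i$ is $\sigma_X^2$-sub-Gaussian given $\cF$, and in particular $\kappa\le\sigma_X^2$.

Let $\mbe$ be $\bbe_0$ with the coordinates observed in row $i$ set to zero. It is $\cF$-measurable, and $\E\norm{\mbe}_2^2\le(1-\alpha)R^2$. Since $\hX_i$ and $\bX_i$ agree on the observed coordinates,
\[
\widetilde\epsilon_i=\epsilon_i+\inp{\bX_i}{\mbe}-\inp{\hX_i}{\mbe}.
\]
Given $\cF$, this variable is $L^2$-sub-Gaussian with $L=\sigma+2\sigma_X\norm{\mbe}_2$. Also $\E\{\hX_i\widetilde\epsilon_i\}=0$, because $\hX_i$ is uncorrelated with both $\epsilon_i$ and $\bX_i-\hX_i$.

\medskip\noindent\textbf{Step 2: Condition~\eqref{eq:a}.}
Write $\tau=\sigma_X\sigma+\sigma_X^2\sqrt{1-\alpha}\,R$. Apply Lemma~\ref{lem:tail} to $U=\widehat X_{ia}$ and $V=\widetilde\epsilon_i$, with
\[
K=\sigma_X,\qquad h=\sigma_X\sigma+2\sigma_X^2R,\qquad \delta=\sqrt{\frac{\log p}{n}},\qquad \nu=\frac{\lambda}{16\delta}\ge\max(2,4c_1)\,\tau .
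\]
Its hypotheses hold: $KL\le h$, Minkowski's inequality gives $(\E K^2L^2)^{1/2}\le2\tau\le\nu$, and
\[
2h\delta\le2c_1h\sqrt{1-\alpha}\le4c_1\tau\le\nu .
\]
Thus each of the $p$ coordinates of $\hX^\top\teps/n$ exceeds $8\nu\delta=\lambda/2$ in absolute value with probability at most $2p^{-2}$.

\medskip\noindent\textbf{Step 3: Condition~\eqref{eq:b}.}
Fix $\bv\in\cV$. Apply Lemma~\ref{lem:tail} to $U=V=\inp{\hX_i}{\bv}/\norm{\bv}_2$, with
\[
K=L=\sigma_X,\qquad h=\nu=\sigma_X^2,\qquad \delta=\frac{\kappa}{32\sigma_X^2}\le\frac12 .
\]
Here $8\nu\delta=\kappa/4$. By \textbf{A4}, the inequality in~\eqref{eq:b} fails at $\bv$ with probability at most
\[
2\exp\Big(-\frac{n\kappa^2}{512\sigma_X^4}\Big)\le2p^{-67s}.
\]
Summing over the at most $p^{66s}$ elements of $\cV$ gives $2p^{-s}\le2/p$. \qed

\begin{remark}\label{rem:prob}
For $c_3\ge1$, multiply the lower bounds on $c_0$ and $c_4$ by $c_3$, and take $\delta=\sqrt{c_3\log p/n}$ in Step~2. The same proof gives probability at least $1-4p^{-c_3}$.
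\end{remark}

\begin{remark}
The noise may instead be any $\sigma^2$-sub-Gaussian vector independent of $(\bX,\bZ)$, even with dependent entries. Step~2, run without noise, bounds $\norm{\hX^\top(\bX-\hX)\bbe_0/n}_\infty$ by $\lambda/2$. On the event~\eqref{eq:b} we have $\widehat\Sigma_{aa}\le2\sigma_X^2$. Given $(\bX,\bZ)$, each coordinate of $\hX^\top\beps/n$ is then $(2\sigma_X^2\sigma^2/n)$-sub-Gaussian, and exceeds $\lambda/2$ in absolute value with probability at most $2p^{-2}$. So the theorem holds with $c_4$ doubled and probability at least $1-6/p$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:two}}

Only the scales in Steps~1 and~2 change.

(i) Let $M_{ia}$ be the indicator that entry $(i,a)$ is observed. Then $\widehat X_{ia}=M_{ia}X_{ia}$, so $\bS=\alpha\bI$ and we may take $K=M_{ia}$. Conditionally on $M_{ia}=1$, the mean of $\norm{\mbe}_2^2$ is still at most $(1-\alpha)R^2$. Hence $(\E K^2L^2)^{1/2}\le2\sqrt\alpha\,\tau$, while $2h\delta\le4c_1\sqrt\alpha\,\tau$. Both are at most $\nu=c_4\sqrt\alpha\,\tau/16$.

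(ii) Take $\cF$ trivial and use $\bbe_0$ in place of $\mbe$. Then $KL\le h\le\nu$, and $\delta\le1/2$ by \textbf{A4}. \qed

\section{The finite criterion for the LASSO}\label{app:lasso}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $\bw=\hbe-\bbe_0$, which we may assume is nonzero, and let $T$ be the support of $\bbe_0$. Comparing the objective at $\hbe$ and at $\bbe_0$, and using~\eqref{eq:a}, gives
\[
\tfrac12\bw^\top\hS\bw\le\tfrac\lambda2\norm{\bw}_1+\lambda\big(\norm{\bbe_0}_1-\norm{\bbe_0+\bw}_1\big).
\]
The difference in parentheses is at most $2\norm{\bw_T}_1-\norm{\bw}_1\le2\sqrt s\norm{\bw}_2-\norm{\bw}_1$. Hence
\begin{equation}\label{eq:basic}
\bw^\top\hS\bw+\lambda\norm{\bw}_1\le4\lambda\sqrt s\,\norm{\bw}_2 ,
\end{equation}
and in particular $\norm{\bw}_1^2\le16s\norm{\bw}_2^2$.

Put $\bQ=\hS-\bS+\frac\kappa4\bI$. Condition~\eqref{eq:b} says that $0\le\bv^\top\bQ\bv\le\frac\kappa2\norm{\bv}_2^2$ on $\cV$. The choice $\bv=m\be_a$ shows that $Q_{aa}\le\kappa/2$. With the data held fixed, draw independent vectors $\bz_1,\dots,\bz_m$, each equal to $\operatorname{sign}(w_a)\be_a$ with probability $|w_a|/\norm{\bw}_1$. Each has mean $\bw/\norm{\bw}_1$, and their sum lies in $\cV$. Separating the terms $j\ne k$ from the terms $j=k$,
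\begin{equation}\label{eq:sample}
0\le\E\sum_{j,k=1}^m\bz_j^\top\bQ\bz_k
=m(m-1)\frac{\bw^\top\bQ\bw}{\norm{\bw}_1^2}+m\sum_{a=1}^p\frac{|w_a|}{\norm{\bw}_1}Q_{aa}.
\end{equation}
The last sum is at most $\kappa/2$, and $m-1=32s$. Therefore
\[
\bw^\top\bQ\bw\ge-\frac{\kappa}{64s}\norm{\bw}_1^2\ge-\frac\kappa4\norm{\bw}_2^2 .
\]
Since $\bw^\top\bS\bw\ge\kappa\norm{\bw}_2^2$, it follows that $\bw^\top\hS\bw\ge\frac\kappa2\norm{\bw}_2^2$. Substituting this in~\eqref{eq:basic} gives $\norm{\bw}_2\le8\lambda\sqrt s/\kappa$.
\end{proof}

\section{The concentration inequality}\label{app:tail}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
If $G$ is $1$-sub-Gaussian and $g$ is an independent standard Gaussian variable, then
\[
\E e^{G^2/4}=\E e^{gG/\sqrt2}\le\E e^{g^2/4}=\sqrt2 .
\]
Let $Y=UV/(4KL)$. On $\{KL=0\}$ we have $UV=0$ almost surely, and we set $Y=0$. Elsewhere $|Y|\le\frac18(U^2/K^2+V^2/L^2)$, so the Cauchy--Schwarz inequality gives $\E\{e^{|Y|}\mid\cF\}\le\sqrt2$.

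For $|t|\le1$, comparing power series shows that $e^{tY}\le1+tY+t^2(e^{|Y|}-1)$. Use this with $t=4\theta KL$, where $|\theta|\le1/(4h)$, and take expectations, first given $\cF$. We get
\[
\E e^{\theta UV}\le1+\theta\,\E UV+16(\sqrt2-1)\theta^2\nu^2\le\exp\big(\theta\,\E UV+8\theta^2\nu^2\big).
\]
The values $\theta=\pm\delta/(2\nu)$ are allowed because $2h\delta\le\nu$. With these values, Markov's inequality bounds each of the two tails by $\exp\{n(8\theta^2\nu^2-8|\theta|\nu\delta)\}=e^{-2n\delta^2}$.
\end{proof}

\end{document}
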